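\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}

\newcommand{\pa}{\partial}
\newcommand{\na}{\nabla}
\newcommand{\R}{{\mathbb R}}

\title[A short construction of compactly supported steady Euler flows]{A short construction of localizable Grad--Shafranov solutions and of compactly supported steady Euler flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Gavrilov's theorem on smooth compactly supported steady solutions of the 3D Euler equations, and of its Grad--Shafranov version due to Constantin, La and Vicol. The proof uses one contraction, with explicit constants, and two regular initial value problems for ordinary differential equations.
\end{abstract}

\maketitle

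\section{Introduction}

The velocity $u$ and the pressure $p$ of a steady ideal fluid in $\R^3$ obey the Euler equations
\begin{equation}\label{euler}
u\cdot\na u+\na p=0,\qquad \na\cdot u=0 .
\end{equation}
In two dimensions, radial stream functions supply many solutions with compactly supported velocity. In three dimensions the most familiar classes supply none. A Beltrami flow of finite energy vanishes identically (\cite{CC}, \cite{N}), and so does a smooth compactly supported axisymmetric flow without swirl (\cite{JX}). Nevertheless, the following is true.

\begin{thm}[Gavrilov, \cite{G}]\label{gavthm}
Every neighborhood of a circle in $\R^3$ contains the support of a nonzero solution $u\in C_0^\infty(\R^3;\R^3)$ of \eqref{euler}.
\end{thm}

Gavrilov found a flow near a circle whose pressure is constant along streamlines, and observed that such a flow can be cut off. Constantin, La and Vicol \cite{CLV} recast the local flow as a solution of an overdetermined Grad--Shafranov system. Their main result, which implies Theorem~\ref{gavthm}, is Theorem~\ref{gsthm} below. The same constraint had been studied in plasma physics by Palumbo \cite{P}. Its geometry is examined in \cite{RS} and its rigidity in \cite{PSS}. Recently Enciso and Fern\'andez \cite{EF} obtained smooth compactly supported flows by a different method, based on elliptic equations with non-Lipschitz nonlinearities and on degree theory. Their flows do not satisfy the constraint, so that method does not give Theorem~\ref{gsthm}.

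Most of the work in \cite{G} and \cite{CLV} goes into two singular problems. The first is an ODE for the profile functions, which is singular at the initial point. It is solved in \cite{G} by a change of variables and a theorem on singular equations in the complex domain, and in \cite{CLV} by power series. The second is to recover the stream function from equations of the form $\pa_r\psi=U(r,\psi)$, $(\pa_z\psi)^2=G(r,\psi)$, near a point where $G$ vanishes. For this, \cite{G} uses new coordinates, a closed one-form, a parity argument and the implicit function theorem, and mentions an alternative through the Cartan--K\"ahler theorem. In \cite{CLV} a non-Lipschitz ODE is solved on each side of the plane $z=0$, and the two halves are glued along a characteristic boundary.

In this note we prove both theorems without solving either singular problem. The flow is the same as in \cite{G} and \cite{CLV}, and the ansatz and the cutoff are taken from those papers. Two things are different. We integrate one of the profile equations, after which there remains a single equation, \eqref{beq}, with no singularity. And we do not try to solve $(\pa_z\psi)^2=G$. We impose the Grad--Shafranov equation on one vertical line, where it is a regular ODE, and two identities then give the whole system everywhere. Analyticity and the minimum of $\psi$ can be read off from this definition.

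Section~\ref{axi} recalls the system, Section~\ref{construct} solves it, and Section~\ref{local} deduces Theorem~\ref{gavthm}. Beyond calculus we use the contraction principle and Cauchy's theorem for analytic ODEs (\cite[Chapter 1]{CL}): if $f$ is real analytic near $(s_0,y_0)\in\R\times\R^n$, then the solution of $y'=f(s,y)$, $y(s_0)=\eta$ exists, is unique, and is real analytic in $(s,\eta)$ near $(s_0,y_0)$.

\section{Steady Axisymmetric Flows}\label{axi}

We follow the formulation of \cite{CLV}. In cylindrical coordinates, oriented by $e_r\times e_\phi=e_z$, a stream function $\psi(r,z)$ and a swirl $F(\psi)$ define the velocity
\begin{equation}\label{u}
u=\frac1r\big(\pa_z\psi\,e_r-\pa_r\psi\,e_z+F(\psi)\,e_\phi\big).
\end{equation}
We write $H=F^2$. Wherever $r>0$ and $\psi$, $F$ are smooth, we have $\na\cdot u=0$, $u\cdot\na\psi=0$ and $e_\phi\times u=-\frac1r\na\psi$, and the vorticity $\omega=\na\times u$ is
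\begin{equation}\label{om}
\omega=-F'(\psi)u+\frac1r\Big(\Delta^*\psi+\frac12H'(\psi)\Big)e_\phi,
\qquad
\Delta^*\psi=r\pa_r\Big(\frac{\pa_r\psi}{r}\Big)+\pa_z^2\psi .
\end{equation}
Suppose that, for some functions $P$ and $A$ of one variable,
\begin{equation}\label{sys}
\left\{
\begin{aligned}
\Delta^*\psi+\tfrac12H'(\psi)&=-r^2P'(\psi),\\
|\na\psi|^2+H(\psi)&=2r^2A(\psi).
\end{aligned}
\right.
\end{equation}
The first line is the Grad--Shafranov equation, and by \eqref{om} it gives $\omega\times u=\na (P(\psi))$. The second line is the localizability condition $\frac12|u|^2=A(\psi)$. Therefore
\begin{equation}\label{bern}
\omega\times u+\na\Big(\frac{|u|^2}{2}+p\Big)=0,\qquad\text{where}\quad p=-P(\psi)-A(\psi).
\end{equation}
Since $u\cdot\na u=\omega\times u+\frac12\na|u|^2$, the pair $(u,p)$ solves \eqref{euler}. In addition $u\cdot\na p=0$, because $p$ is a function of $\psi$.

\section{Construction of the Stream Function}\label{construct}

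We work near $(r,z)=(1,0)$ and take $A=3\psi$, $P=-5\psi$, so that $p=2\psi$. The system \eqref{sys} asks for the vanishing of
\[
S=\Delta^*\psi+\tfrac12H'(\psi)-5r^2
\qquad\text{and}\qquad
E=|\na\psi|^2+H(\psi)-6r^2\psi .
\]
For such a flow the vertical component of \eqref{euler} would read $u\cdot\na u_z=-2\pa_z\psi=-u\cdot\na(r^2)$, making $u_z+r^2$ constant along streamlines. This is the reason to look for $\psi$ among the solutions of
\begin{equation}\label{req}
\pa_r\psi=rw,\qquad w=r^2-b(\psi),
\end{equation}
with a function $b$ still to be chosen.

We begin with the two identities. Let $b$ and $H$ be smooth and let $\psi$ be any smooth solution of \eqref{req}. In what follows $b$, $H$ and their derivatives are evaluated at $\psi$. From \eqref{req},
\begin{equation}\label{second}
\pa_r\pa_z\psi=-rb'\,\pa_z\psi,\qquad \pa_rw=r(2-b'w).
\end{equation}
Since $\Delta^*\psi=r\pa_rw+\pa_z^2\psi$, we have
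\begin{equation}\label{SE}
S=\pa_z^2\psi-r^2b'w+\tfrac12H'-3r^2,
\qquad
E=(\pa_z\psi)^2+r^2w^2+H-6r^2\psi .
\end{equation}
Differentiating $E$ in $z$, with $\pa_zw=-b'\pa_z\psi$, gives the first identity,
\begin{equation}\label{Ez}
\pa_zE=2\,(\pa_z\psi)\,S .
\end{equation}
Differentiating in $r$, and using $w-r^2=-b$, gives
\begin{align*}
\frac1r\,\pa_rE
&=-2b'(\pa_z\psi)^2+2w^2+2r^2w(2-b'w)+H'w-12\psi-6r^2w\\
&=-2b'|\na\psi|^2+(H'-2b)w-12\psi .
\end{align*}
Assume now that the functions $b(t)$ and $H(t)$ satisfy
\begin{equation}\label{prof}
H'-2b=12\,t\,b',\qquad (H-6\,t\,b)\,b'=6t .
\end{equation}
Then the last expression equals $-2b'\big(|\na\psi|^2-6\psi w+H-6\psi b\big)$. As $w+b=r^2$, we obtain the second identity,
\begin{equation}\label{Er}
\pa_rE=-2rb'E .
\end{equation}

Next we solve \eqref{prof}. Let $\bar b(t)=\int_0^1b(\sigma t)\,d\sigma$ be the mean of $b$ between $0$ and $t$, so that $(t\bar b)'=b$. The first equation of \eqref{prof} holds if we define
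\begin{equation}\label{H}
H=t\,(12b-10\bar b),
\end{equation}
and the second then follows from
\begin{equation}\label{beq}
b'=\frac{3}{3b-5\bar b},\qquad b(0)=1 .
\end{equation}
Taking the mean does not increase the supremum norm, so Picard's method applies to \eqref{beq} as it does to an ordinary initial value problem. Indeed, let $X$ be the complete metric space of functions $b$ which are continuous on the complex disk $|t|\le\frac1{25}$, holomorphic inside, real for real $t$, and obey $\|b-1\|_\infty\le\frac18$. For $b\in X$ we have $|3b-5\bar b+2|\le\frac38+\frac58=1$, and so $|3b-5\bar b|\ge1$. Hence the map
\[
(Tb)(t)=1+\int_0^t\frac{3\,ds}{3b(s)-5\bar b(s)}
\]
satisfies
\[
\|Tb-1\|_\infty\le\frac3{25}<\frac18,\qquad
\|Tb_1-Tb_2\|_\infty\le\frac{3\cdot8}{25}\,\|b_1-b_2\|_\infty .
\]
It is a contraction of $X$, and its fixed point solves \eqref{beq}. We fix this $b$ and define $H$ by \eqref{H}. Both are real analytic near $0$, they satisfy \eqref{prof}, and
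\[
b(0)=1,\qquad H(0)=0,\qquad H'(0)=2 .
\]

Now we define $\psi$. By \eqref{SE}, on the line $r=1$ the equation $S=0$ is an ODE for $g(z)=\psi(1,z)$. We let $g$ be its solution with zero data,
\begin{equation}\label{g}
g''=3+b'(g)\big(1-b(g)\big)-\tfrac12H'(g),\qquad g(0)=g'(0)=0,
\end{equation}
and note that $g''(0)=2$. For each small $z$ we then let $\psi(\cdot,z)$ be the solution of \eqref{req} with $\psi(1,z)=g(z)$. Both initial value problems are regular and analytic, so $\psi$ is real analytic in a disk $B$ centered at $(1,0)$.

On the line $r=1$ we have $S=0$ by \eqref{g}, so $E$ is constant there by \eqref{Ez}. The constant is $E(1,0)=0$, because $\psi$, $\pa_z\psi$, $w$ and $H(\psi)$ all vanish at $(1,0)$. On each horizontal chord of $B$, then, $E$ solves the linear equation \eqref{Er} with zero data at $r=1$. Thus $E=0$ in $B$. Returning to \eqref{Ez} we find $(\pa_z\psi)S=0$ in $B$. The analytic function $\pa_z\psi$ is not identically zero, since $g''(0)=2$, and so $S=0$ in $B$. The system \eqref{sys} is solved.

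At $(1,0)$ the function $\psi$ and its gradient vanish, and \eqref{req}, \eqref{second}, \eqref{g} give
\[
\pa_r^2\psi=2,\qquad \pa_r\pa_z\psi=0,\qquad \pa_z^2\psi=2 .
\]
We shrink $B$ to a radius $\epsilon<1$ so that $\psi$ is analytic near $\overline B$ and positive on $\overline B\setminus\{(1,0)\}$. Because $H(t)=2t+O(t^2)$, we may also assume that $H(\psi)\ge\psi$ on $\overline B$. Set $F=\sqrt H$. The velocity \eqref{u} is then continuous, and away from the circle $r=1$, $z=0$ it is analytic and satisfies \eqref{euler} and \eqref{bern}. The equation $E=0$ gives $|\na\psi|^2\le6r^2\psi$, so away from the circle
\[
|\na (F(\psi))|=\frac{|H'(\psi)|\,|\na\psi|}{2\sqrt{H(\psi)}}\le\frac{\sqrt6}{2}\,r\,|H'(\psi)| ,
\]
which is bounded. Therefore $u$ is Lipschitz, and $\omega$ is bounded. The circle has measure zero, so \eqref{euler} and \eqref{bern} hold almost everywhere. As $u$ and $p$ are Lipschitz, \eqref{euler} also holds weakly across the circle.

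Finally, given $\ell,\tau>0$, put $m=\frac1{2\ell\tau}$ and replace $\psi$, $H$, $A$, $P$ by
\[
m\ell^4\,\psi\Big(\frac r\ell,\frac z\ell\Big),\qquad
m^2\ell^6\,H\Big(\frac{t}{m\ell^4}\Big),\qquad 3mt,\qquad -5mt .
\]
This preserves \eqref{sys}, and the pressure becomes $2m\psi$. We arrive at the main result of \cite{CLV}, with $\psi$ analytic and $u$ Lipschitz, where that paper states smoothness and H\"older continuity.

\begin{thm}[Constantin, La and Vicol, \cite{CLV}]\label{gsthm}
For all $\ell,\tau>0$ there are $\epsilon\in(0,1)$ and a real analytic function $\psi$ on the disk
\[
B=\{(r,z):\ (r-\ell)^2+z^2<\epsilon^2\ell^2\},
\]
zero at $(\ell,0)$ and positive elsewhere, which solves \eqref{sys} at every point of $B$ with real analytic functions $A$, $P$ and $H=F^2$. The pressure is $p=\frac{\psi}{\ell\tau}$, and $|u|^2=3p$. In the solid torus obtained by rotating $B$, the velocity \eqref{u} is Lipschitz, the vorticity is bounded, \eqref{euler} holds weakly and \eqref{bern} holds almost everywhere. Away from the circle $r=\ell$, $z=0$, the velocity is analytic and \eqref{euler} holds classically.
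\end{thm}

\begin{rem}
Equations \eqref{req} and \eqref{prof} appear, in other variables, in \cite[Section 2]{G} and \cite[Section 3]{CLV}. Gavrilov's function $\alpha$ is $2\psi$. He derives a second order equation in $z$ for it, after it has been constructed, in order to compute its Hessian (\cite[Lemma 4]{G}). Here that equation, on the line $r=1$, is the starting point \eqref{g}. Propagating a constraint by a linear ODE is the usual device in proofs of the Frobenius theorem, and it is applied to $\pa_z\psi$ and to $G$ in \cite{CLV}. Absorbing a factor $1/t$ into a mean is familiar from the study of radial solutions of elliptic equations.
\end{rem}

\section{Compactly Supported Solutions}\label{local}

It remains to apply the cutoff of \cite{G}.

\begin{proof}[Proof of Theorem~\ref{gavthm}]
After a rigid motion the given circle is $r=\ell$, $z=0$. Take $(u,p)$ from Theorem~\ref{gsthm} with $\tau=1$. Let $K$ be the closed solid torus obtained by rotating a disk centered at $(\ell,0)$, so small that $K$ lies in the given neighborhood and in the domain of $u$. Then $\delta=\min_{\pa K}p$ is positive. Choose a nonzero $\chi\in C_0^\infty((0,\delta))$ and set
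\[
\widetilde u=\chi(p)\,u,\qquad \widetilde p=-\int_p^\infty\chi(s)^2\,ds\qquad\text{in }K,
\]
with $\widetilde u=0$ and $\widetilde p=0$ outside $K$. Both vanish near $\pa K$. Near the circle, where $p$ is small, $\widetilde u=0$ and $\widetilde p$ is constant. Hence $\widetilde u$ and $\widetilde p$ are smooth in $\R^3$ and supported in $K$. In $K$, away from the circle, $u\cdot\na p=0$ gives
\[
\na\cdot\widetilde u=\chi(p)\,\na\cdot u=0,\qquad
\widetilde u\cdot\na\widetilde u=\chi(p)^2\,u\cdot\na u=-\chi(p)^2\,\na p=-\na\widetilde p .
\]
Elsewhere these equations are trivial. Finally, $p$ takes every value of $(0,\delta)$ in $K$, so $|\widetilde u|^2=3p\,\chi(p)^2$ is not identically zero.
\end{proof}

\end{document}
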